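\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbf N}}
\def\ZZ{{\mathbf Z}}
\def\RR{{\mathbf R}}
\def\FF{{\mathbf F}}
\def\kk{{\mathfrak k}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\qq{{\mathfrak q}}
\def\jj{{\mathbf j}}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Example}[Proposition]{Example}
\newtheorem{Remark}[Proposition]{Remark}

\let\epsilon\varepsilon
\let\phi\varphi

\begin{document}

\title{Realizing semigroups by valuations on regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Suppose that a valuation $\nu$ dominates a noetherian local domain $(R,\mm)$. The possible value groups of $\nu$ are well understood, but the possible semigroups $\nu(R\setminus\{0\})$ are not. Cutkosky and Teissier \cite{CT1} observed that no general condition was known which forces a non finitely generated semigroup to be such a value semigroup. In this paper we give two such conditions in rank one.

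The earlier results are of three kinds. The value semigroups of two dimensional regular local rings are classified by Spivakovsky \cite{Sp} and, for arbitrary residue fields, by Cutkosky and Vinh \cite{CV}. In higher dimension, Moghaddam \cite{Mo} and Kashcheyeva \cite{Ka} construct families of examples from generating sequences of a prescribed form. Finally, value semigroups satisfy polynomial growth bounds (\cite{CDK}, \cite{CT2}). Cutkosky, Dalili and Kashcheyeva \cite{CDK} ask whether polynomial growth is sufficient in rank one. They show that linear growth is sufficient, because it implies finite generation.

A \emph{semigroup} will be a submonoid $S$ of $\RR_{\ge0}$ which has finitely many elements in each bounded interval, and whose smallest positive element is $1$. Every rank one value semigroup has this form after rescaling. For real $n$ set
$$
\phi(n)=\#(S\cap[0,n]),\qquad \psi(n)=\#(S\cap(n-1,n]).
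$$
We say that $S$ is \emph{doubling} if $\phi(2n)/\phi(n)$ is bounded for $n>0$. We say that $S$ is \emph{coarsely Arf} if there is a constant $\kappa\ge1$ such that
$$
a+b-c\in S\quad\mbox{whenever }a,b,c\in S\mbox{ and }\min(a,b)\ge\kappa c.
$$
The case $\kappa=1$ is the classical condition of Arf (see \cite{Li}). Our first theorem solves the realization problem for this class.

\begin{Theorem}\label{ThA}
Suppose that $S$ is coarsely Arf. The following are equivalent:
\begin{enumerate}
\item $S$ is the semigroup of a valuation dominating a noetherian local domain.
\item $S$ is doubling.
\item For every prime $p$, there are a field $\kk$ of characteristic $p$ and an integer $D$ such that $S$ is the semigroup of a valuation dominating $\kk[X_1,\ldots,X_D]_{(X_1,\ldots,X_D)}$.
\end{enumerate}
\end{Theorem}

The semigroups realized in this way can have any finite rational rank, and polynomial growth of arbitrarily high degree. They can have unboundedly many minimal generators in an interval of length one, and these can be chosen freely (section \ref{examples}). In our second theorem the hypothesis concerns only the counting function.

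\begin{Theorem}\label{ThB}
Suppose that $\psi(n\psi(n))\le c\,\psi(n)$ for some constant $c$ and all $n\ge1$. Then $S$ has property (3) of Theorem \ref{ThA}. In particular, every semigroup with
$$
\phi(n)\asymp n(\log n)^a\quad\mbox{or}\quad\phi(n)\asymp n\exp(a\sqrt{\log n})
$$
for some $a\ge0$ is the semigroup of a valuation dominating a regular local ring.
\end{Theorem}

Here $\asymp$ means that the ratio stays between positive constants as $n\to\infty$. An example of a valuation with growth $n\log n$ is given in \cite{CDK}. Theorem \ref{ThB} shows that all semigroups with this growth occur.

The implication from (1) to (2) is elementary, and is proved in section \ref{constraints}. We also show there that an Arf semigroup comes from a \emph{rational} valuation, that is, one with trivial residue field extension, only if it is finitely generated. Residue field extension is therefore unavoidable in Theorem \ref{ThA}.

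The difficulty in the converse is to create very many prescribed values with a bounded number of variables, and to create no other values. We use linkage, in the sense of \cite{PS}. Suppose that $J=(g_1,\ldots,g_d):g_0$, and adjoin the elements
$$
g_0\tau+\sigma,\ g_1\tau,\ \ldots,\ g_d\tau,
$$
where $\nu(\tau)$ is much smaller than $\nu(\sigma)$. To reach the value of $F\sigma$ one has to cancel $\tau$, and this requires $F\in J$. The ideal $J$ can have arbitrarily many generators while $d$ stays fixed. In section \ref{base} we construct a ring of coefficients, and in section \ref{blocks} ideals $J$ whose generators have prescribed values. In section \ref{valuation} we place infinitely many such extensions in one polynomial ring. The theorems are proved in sections \ref{arf} and \ref{slow}.

We do not obtain a classification of all rank one value semigroups. We do not know whether every doubling semigroup occurs, and our construction needs positive characteristic.

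\section{Two constraints on growth}\label{constraints}
Since $1\in S$, for $n\ge0$ the number $\psi(n)$ counts the classes modulo $\ZZ$ which meet $S\cap[0,n]$. Thus $\psi$ is nondecreasing, and
\begin{equation}\label{phipsi}
(n/2)\,\psi(n/2)\le\phi(n)\le(n+1)\,\psi(n).
\end{equation}
The next proposition rests on two standard estimates for monomial ideals (compare \cite{Le} and \cite{BI}).

\begin{Proposition}\label{nec}
Suppose that $S$ is the semigroup of a valuation $\nu$ dominating a noetherian local domain $R$ of embedding dimension $D$. Then $\phi(2n)\le3^D\phi(n)$ for all $n>0$. If $\nu$ is rational, then
$$
\psi(n+1)-\psi(n)=O(\psi(n)^{1-1/D}).
$$
\end{Proposition}

\begin{proof}
Write ${\rm gr}_{\mm}R$ as a quotient of $P=(R/\mm)[X_1,\ldots,X_D]$, and fix a monomial order. For an ideal $I$ of finite colength, let $M(I)$ be the initial monomial ideal of the preimage in $P$ of the ideal of leading forms of $I$. It has the same colength as $I$, and $M(I)M(I')\subset M(II')$. The cubes of the monomials of $M(I)$ generate an ideal of colength $3^D\ell(R/I)$. Hence $\ell(R/I^3)\le3^D\ell(R/I)$.

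Let $I_n=\{f\mid\nu(f)>n\}$, and let $h(s)$ be the dimension over $R/\mm$ of the component of degree $s$ of ${\rm gr}_\nu R$. This ring is a domain, so $h(s+s')\ge h(s)$ for $s'\in S$. Choose $s\le n$ with $h(s)$ maximal. Since $I_n^3\subset I_{3n}$,
$$
\phi(2n)h(s)\le\ell(R/I_{3n})\le3^D\ell(R/I_n)\le3^D\phi(n)h(s).
$$

Suppose that $\nu$ is rational, so that $\ell(R/I_n)=\phi(n)$. If $\nu(x)=1$, then $J_n=xR+I_n$ has colength $\psi(n)$, and $\mm J_n\subset J_{n+1}$. So $\psi(n+1)-\psi(n)$ is at most the number of minimal generators of $M(J_n)$. A line parallel to an axis contains at most one of their exponents. Hence, for a positive integer $b$, at most $b^{D-1}$ generators have all exponents less than $b$, and at most $\psi(n)/b$ have a given exponent at least $b$. Take $b=\lceil\psi(n)^{1/D}\rceil$.
\end{proof}

\begin{Corollary}\label{rational}
An Arf semigroup which is the semigroup of a rational valuation dominating a noetherian local domain is finitely generated.
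\end{Corollary}

\begin{proof}
Let $s_0<s_1<\cdots$ be its elements, and $m_i=s_{i+1}-s_i$. The Arf condition gives $s_{i+1}+m_i\in S$. So $m_{i+1}\le m_i$, and if this is strict then $m_i\ge m_{i+1}+m_{i+2}\ge2m_{i+2}$. In the strict case
$$
\psi(s_{i+1})\le1+1/m_i\quad\mbox{and}\quad\psi(s_{i+1}+2)\ge2/m_i-1.
$$
If $\psi$ is unbounded then $m_i\to0$, so the strict case occurs infinitely often. This contradicts Proposition \ref{nec}. Thus $S$ meets finitely many classes modulo $\ZZ$, and is finitely generated.
\end{proof}

\section{A ring of coefficients}\label{base}
From now on we fix a prime $p$ and an algebraic closure $\FF$ of $\FF_p$. We write $\nu(B)$ for $\nu(B\setminus\{0\})$. A submonoid of $\RR_{\ge0}$ is \emph{realizable} if it equals $\nu(\kk[X_1,\ldots,X_D])$, for some field $\kk\supset\FF$ and some real valuation $\nu$ which is trivial on $\kk$ and positive on the $X_i$. Localization at the origin does not change the set of values.

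\begin{Lemma}\label{sum}
A finite sum of realizable monoids is realizable. In particular, finitely generated submonoids of $\RR_{\ge0}$ are realizable.
\end{Lemma}

\begin{proof}
Let $R_1,R_2$ be valued polynomial rings as above, over fields $\kk_1,\kk_2$. The tensor product filtration on $R_1\otimes_\FF R_2$ is separated, and its graded ring is ${\rm gr}\,R_1\otimes_\FF{\rm gr}\,R_2$. This is a domain, since $\FF$ is algebraically closed. So the filtration defines a valuation, whose set of values is the sum of the two given sets. Now invert the nonzero elements of $\kk_1\otimes_\FF\kk_2$, which have value zero.
\end{proof}

Let $\Gamma$ be the group generated by $S$. For $\gamma\in\Gamma$ define
$$
w(\gamma)=\min(S\cap(\gamma+\ZZ)),\qquad e(\gamma)=\gamma-w(\gamma),
$$
$$
\|\gamma\|=\min\{a+b\mid a,b\in S,\ \gamma=a-b\},
$$
with $\min\emptyset=\infty$. The functions $w$ and $\|\cdot\|$ are subadditive, and $e$ is superadditive. We have $e(n)=n$ for $n\in\ZZ$, and
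$$
\gamma\in S\quad\mbox{if and only if}\quad e(\gamma)\ge0.
$$
Further, $\|-\gamma\|=\|\gamma\|\ge|\gamma|$, $\|s\|=s$ for $s\in S$, and $\|\gamma\|\ge1$ for $\gamma\ne0$. The next lemma is Ruzsa's covering argument (see \cite{TV}).

\begin{Lemma}\label{cover}
Suppose that $S$ is doubling.
\begin{enumerate}
\item Given $\eta>0$, every set $Y\subset S\cap[0,n]$ is covered by balls $\|\gamma-x\|\le\eta n$, with $x\in Y$, whose number is bounded independently of $n$ and $Y$.
\item There are an integer $r$ and elements $v_{ij}\in\Gamma$, for $i\ge0$ and $1\le j\le r$, with $\|v_{ij}\|\le2^{i+1}$, such that for $m\in\NN$ every $\gamma$ with $\|\gamma\|\le2^m$ is a sum $\sum_{i=0}^mv_{i,j_i}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Take a maximal set of $x\in Y$ such that the sets $x+(S\cap[0,\eta n/2])$ are disjoint. It has at most $\phi((1+\eta)n)/\phi(\eta n/2)$ elements.

(2) Apply (1) to $S\cap[0,2^i]$ with $\eta=1/4$, and let the $v_{ij}$ be the differences of the centers, repeated if necessary. If $\|\gamma\|\le2^i$, then $\|\gamma-v_{ij}\|\le2^{i-1}$ for some $j$. Iterate until the remainder has norm at most $1/2$, and so is zero.
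\end{proof}

Say that $S$ is \emph{sublinear} if for every $\eta>0$ there is a power $q>1$ of $p$ such that $w(q\gamma)\le\eta q\|\gamma\|$ for all $\gamma\in\Gamma$. \emph{Until the end of section \ref{valuation} we assume that $S$ is doubling and sublinear.} Writing $a-b=a+(q-1)b+q(-b)$, we find a constant $C_1\ge1$ with
\begin{equation}\label{wnorm}
w(\gamma)\le C_1\|\gamma\|\quad\mbox{for all }\gamma\in\Gamma.
\end{equation}
Fix an integer $C_2\ge8C_1+2$, put $C_0=1+4C_2$, and define monoids $\Sigma\subset S'\subset S$ by
$$
S'=\{\gamma\in\Gamma\mid\gamma\ge2w(\gamma)\},\qquad\Sigma=\{\gamma\in\Gamma\mid\gamma\ge C_0w(\gamma)\}.
$$
Fix a power $q>1$ of $p$ such that
\begin{equation}\label{q}
2C_0\,w(q\gamma)\le q\|\gamma\|\quad\mbox{for all }\gamma\in\Gamma.
\end{equation}
Fix also an integer $d\ge2$, and put $N=\max(d,q)+1$.

Let $L$ be the rational function field over $\FF$ in variables $\theta_{lij}$ ($1\le l\le N$, $i\ge0$, $1\le j\le r$) and in a further infinite set $\mathcal U$ of variables. Let $\Omega$ be the fraction field of the ring of finite sums of monomials $t_1^{a_1}\cdots t_N^{a_N}$ with real exponents and with coefficients in an algebraic closure of $L$. The field $\Omega$ is perfect. The lowest total degree in the $t_l$ defines a valuation $\nu$ on it. Set
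$$
G=L[\,t_l^\gamma\mid\gamma\in S',\ 1\le l\le N\,],\qquad\mathcal O=\{f/g\mid f,g\in G,\ \nu(g)=0\}.
$$
The ring $G$ is graded by total degree, and $\nu(G)=\nu(\mathcal O)=S'$. It need not be noetherian.

\begin{Proposition}\label{ringA}
There are a field $\kk$ with $\FF(\mathcal U)\subset\kk\subset\mathcal O$, and a polynomial ring $A\subset\mathcal O$ over $\kk$ in finitely many variables of positive value, with the following property. For each $\gamma\in\Sigma$ and each $l$, the ring $A$ contains an element $\omega_l(\gamma)$ which is the product of $t_l^\gamma$ and a monomial in the $\theta$'s.
\end{Proposition}

\begin{proof}
Put $\beta_{ij}=v_{ij}+2^iC_2$. Then
$$
4w(\beta_{ij})\le(C_2-2)2^i\le\beta_{ij}\le(C_2+2)2^i,
$$
so the elements $y_{lij}=\theta_{lij}t_l^{\beta_{ij}}$ lie in $G$. Suppose that $\gamma\in\Sigma$. If $w(\gamma)\ne0$, choose $m$ with $w(\gamma)\le2^m<2w(\gamma)$ and write $w(\gamma)=\sum_{i=0}^mv_{i,j_i}$. Then $\sum\beta_{i,j_i}$ is congruent to $\gamma$ modulo $\ZZ$, and is at most $C_0w(\gamma)\le\gamma$. So in all cases there is a monomial $\omega_l(\gamma)$ of value $\gamma$ in $t_l$ and the $y_{lij}$, in which the $y$'s contribute at most $C_0w(\gamma)$ to the value.

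Choose $h$ so large that $\beta_{i'j'}-q\beta_{ij}$ is a positive element of $S'$ whenever $i'\ge i+h$. This is possible by the displayed inequalities and (\ref{wnorm}). By (\ref{q}) we have $q\beta_{ij}\in\Sigma$, and we may define
\begin{equation}\label{const}
c_{lij}=\frac{y_{lij}^q-y_{l,i+h,j}}{\omega_l(q\beta_{ij})}\in G.
\end{equation}
The constant term of $c_{lij}$ is a Laurent monomial in the $\theta$'s. Consider the matrix whose rows are the exponents of these monomials, and multiply the column of $\theta_{lij}$ by $\beta_{ij}$. By (\ref{q}), the $y$'s contribute at most $q\beta_{ij}/2$ to the value of $\omega_l(q\beta_{ij})$. So every finite principal submatrix is strictly diagonally dominant, and the rows are linearly independent. The constant terms of the $c_{lij}$ are therefore algebraically independent over $\FF(\mathcal U)$. Hence the field $\kk$ generated over $\FF(\mathcal U)$ by the $c_{lij}$ lies in $\mathcal O$.

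Let $A$ be the $\kk$-algebra generated by the $t_l$ and the $y_{lij}$ with $i<h$. The monomial $\omega_l(q\beta_{ij})$ involves only those $y_{li'j'}$ with $i'<i+h$. So by (\ref{const}) and induction, $A$ contains all the $y_{lij}$. Finally, for each $n$, the $t_l$, the $y_{lij}$ with $i<h$ and the $c_{lij}$ with $i<n$ generate the same field over $\FF(\mathcal U)$ as the $t_l$ and the $y_{lij}$ with $i<n+h$. The two families have the same cardinality, and the second is algebraically independent. So the first is too, and $A$ is a polynomial ring.
\end{proof}

The equations (\ref{const}) are overweight deformations of binomials, as in Teissier's work \cite{Te}. Here they are solved for the coefficients.

\section{Blocks and their ideals}\label{blocks}
A \emph{general form} of degree $\gamma\in\Sigma\setminus\{0\}$ is an element $\sum_{l=1}^Nu_l\omega_l(\gamma)$ of $A\cap G$, where the $u_l$ are distinct variables from $\mathcal U$. Whenever we take variables from $\mathcal U$, we take ones which are used nowhere else.

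\begin{Lemma}\label{special}
Let $f_1,\ldots,f_M$ be general forms, and map $P=\FF[X_1,\ldots,X_M]$ to $G$ by $X_i\mapsto f_i$. Let $I$ be a proper monomial ideal such that $P/I$ has projective dimension less than $N$.
\begin{enumerate}
\item Every $G$-linear relation among the minimal monomial generators of $I$ has its coefficients in $(f_1,\ldots,f_M)$.
\item Suppose that $g\in P$ is congruent, modulo each associated prime of $I$, to a monomial outside that prime. Then $g$ is a nonzerodivisor on $G/IG$.
\end{enumerate}
\end{Lemma}

\begin{proof}
It suffices to prove this for the noetherian rings $Q=L[t_l^\gamma\mid\gamma\in S_1,\ 1\le l\le N]$, where $S_1\subset S'$ is a finitely generated monoid containing the degrees of the $f_i$.

Any $s\le N$ of the $f_i$ form a regular sequence in $Q$. Indeed, for $0\ne\gamma\in S_1$ the sequence $t_1^\gamma,\ldots,t_N^\gamma$ is regular. So the ideal which it generates has zero annihilator modulo any regular sequence of length less than $N$. By McCoy's theorem, a combination of its generators with new indeterminate coefficients is a nonzerodivisor on such a quotient.

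Let $\qq$ be a prime with ${\rm depth}\,Q_\qq<N$. The $f_i$ which lie in $\qq$ form a regular sequence, so their number is at most ${\rm depth}\,Q_\qq$. The others are units in $Q_\qq$. Thus ${\rm Tor}^P_{>0}(E,Q_\qq)=0$ if $E$ is the quotient of $P$ by a set of variables, and hence for every finitely generated $\ZZ^M$-graded $P$-module $E$.

By the acyclicity lemma, a complex of finite free modules of length $s$ is acyclic if it is so at all primes of depth less than $s$ (see \cite{BH}, 1.4). So the minimal free resolution of $P/I$ remains a resolution over $Q$. This proves (1).

It also shows, by the Auslander--Buchsbaum formula, that ${\rm depth}\,Q_\qq<N$ for each associated prime $\qq$ of $Q/IQ$. Write $I$ as an irredundant intersection of ideals $I_j$ generated by powers of variables. By the vanishing of Tor, $(Q/IQ)_\qq$ embeds in $\bigoplus_j(Q/I_jQ)_\qq$. So $\qq$ is associated to some $Q/I_jQ$, and then ${\rm depth}\,Q_\qq={\rm ht}\,I_j$. Consequently $f_i\in\qq$ if and only if $X_i\in\sqrt{I_j}$. The hypothesis of (2) now gives $g\notin\qq$.
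\end{proof}

From now on $C$ denotes a positive constant, which may change from line to line and depends only on $S$, $p$ and $d$. The number $\epsilon\in(0,1/2)$ will be sufficiently small in terms of these constants.

\begin{Definition}
Let $\delta_{kj}$, for $1\le k\le d$ and $1\le j\le M_k$, be nonzero elements of $\Sigma$, where each $M_k\ge1$. We call $\delta_{k1},\ldots,\delta_{kM_k}$ the $k$th \emph{chain}. Let $\Delta$ be the sum of all the $\delta_{kj}$. For $\jj=(j_1,\ldots,j_d)$ with $0\le j_k\le M_k$, set
$$
\delta(\jj)=\sum_{k=1}^d\sum_{j\le j_k}\delta_{kj}.
$$
A \emph{block} consists of such chains, an element $\lambda\in\Gamma$ with $\Delta\le\epsilon\lambda$, and a set $\mathcal T$ of nonzero vectors $\jj$, containing the $d$ vectors $(0,\ldots,M_k,\ldots,0)$, such that
$$
T=\{\lambda+\delta(\jj)\mid\jj\in\mathcal T\}\subset S.
$$
We call $\lambda$ the \emph{height} of the block, and the elements of $T$ its \emph{values}.
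\end{Definition}

For a block we have, by (\ref{wnorm}),
\begin{equation}\label{blockineq}
1\le\epsilon\lambda,\qquad\|\lambda\|\le2\lambda,\qquad e(-\delta(\jj))\ge-C\epsilon\lambda,\qquad e(\lambda)\ge-C\epsilon\lambda.
\end{equation}
In particular $q\lambda\in\Sigma$, by (\ref{q}).

Given a block, let $P$ be the polynomial ring over $\FF$ in variables $X_{kj}$ and $X'_{kj}$. Set
$$
U_\jj=\prod_{k=1}^d\prod_{j\le j_k}X_{kj},\qquad J=(U_\jj\mid\jj\in\mathcal T),\qquad g_k=\prod_{j=1}^{M_k}X_{kj}\in J\quad(1\le k\le d).
$$
The ideal $J$ is the polarization of a monomial ideal of finite colength in $d$ variables. Polarization preserves Betti numbers (\cite{HH}, 1.6), so $P/J$ has projective dimension $d$. Since $J$ contains $g_1,\ldots,g_d$, each associated prime of $J$ has the form $(X_{1j_1},\ldots,X_{dj_d})$. Summing over these primes, define
$$
g_0=\sum\ \prod_{k=1}^d\frac{g_kX'_{kj_k}}{X_{kj_k}}.
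$$
Each associated prime multiplies its own term into $(g_1,\ldots,g_d)$, and contains every term except its own. Hence
\begin{equation}\label{link}
g_0J\subset(g_1,\ldots,g_d),
\end{equation}
and $g_0$ satisfies the hypothesis of Lemma \ref{special} (2).

We map $X_{kj}$ and $X'_{kj}$ to general forms of degree $\delta_{kj}$, and use the same letters for elements of $P$ and for their images in $A\cap G$. Then $U_\jj$ has degree $\delta(\jj)$, $g_0$ has degree $\Delta$, and
\begin{equation}\label{colon}
JG:g_0=JG.
\end{equation}

\section{The valuation associated to a sequence of blocks}\label{valuation}
A sequence of blocks is \emph{lacunary} if its heights satisfy $\lambda_{i-1}\le\epsilon\lambda_i$. In this section we fix an infinite lacunary sequence, indexed by $i\ge1$, and put $\lambda_0=0$.

To a block of height $\lambda$ we attach elements $\xi_0,\ldots,\xi_d$ of $\Omega$, with
$$
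\nu(\xi_0)=\lambda,\qquad\nu(\xi_1)=\lceil\lambda/3\rceil,\qquad\nu(\xi_k)=\lceil2\lambda\rceil\quad(k\ge2).
$$
The element of value $\gamma$ in this list is defined as $(u\,\omega_1(q\gamma))^{1/q}$, with a new variable $u\in\mathcal U$ each time. Set
$$
\zeta_1=g_1\xi_1,\qquad\zeta_k=g_k\xi_1+\xi_k\quad(k=0,2,3,\ldots,d).
$$
Since the characteristic is $p$, all $\xi_k^q$ and $\zeta_k^q$ lie in $A\cap G$. The elements attached to the $i$th block are said to have \emph{level} $i$, and carry a superscript $(i)$ when needed. A monomial is \emph{reduced} if all its exponents are less than $q$.

Let $K$ be the fraction field of $G$. A reduced monomial $\mu$ in the $\xi$'s is a constant multiple of $t_1^{\nu(\mu)}$, and these constants are linearly independent over $L$. Hence
\begin{equation}\label{orth}
\nu\Big(\sum_\mu F_\mu\mu\Big)=\min_\mu\big(\nu(F_\mu)+\nu(\mu)\big)\quad\mbox{for }F_\mu\in K.
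\end{equation}
Let $K_i$ be the field generated over $K$ by the $\xi$'s of level $\le i$. Then (\ref{orth}) also holds for monomials $\mu$ of level $i$ and coefficients in $K_{i-1}$. A reduced monomial $\mu\in K_i$ satisfies $\|\nu(\mu)\|\le C\lambda_i$.

Let $B_i$ be the $G$-algebra generated by the $\zeta$'s of level $\le i$, so that $B_0=G$. It is spanned over $G$ by the reduced monomials $\zeta^\alpha$. At each level we have $g_1\xi_1=\zeta_1$ and $g_1\xi_k=g_1\zeta_k-g_k\zeta_1$ for $k\ne1$. So some element of $G$ of value at most $C\lambda_i$ multiplies every reduced monomial $\mu\in K_i$ into $B_i$. By counting, the reduced $\zeta^\alpha$ form a $K$-basis of $K_i$, and hence a $G$-basis of $B_i$. Using (\ref{orth}) we also obtain
\begin{equation}\label{coord}
\nu(F_\alpha)\ge\nu(F)-C\lambda_i\quad\mbox{if }F=\sum F_\alpha\zeta^\alpha\in K_i\mbox{ with }F_\alpha\in K.
\end{equation}

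Suppose that $\mathfrak a$ is an ideal of $G$ generated by a set of forms, and that $0\ne F\in\mathfrak aB_i$. The coordinates of $F$ in the basis of monomials $\mu$ lie in $\mathfrak a$. So by (\ref{orth}),
\begin{equation}\label{shape}
\nu(F)=\deg V+b+\nu(\mu),
\end{equation}
where $V$ is one of the generators, $b\in S'$, and $\mu\in K_i$ is a reduced monomial. Taking $\mathfrak a=G$ gives
\begin{equation}\label{crude}
e(\nu(F))\ge\nu(F)/2-C\lambda_i\quad\mbox{for }0\ne F\in B_i.
\end{equation}

We now replace the infinitely many $\zeta$'s by $d+1$ variables. The method is a version, in several variables, of MacLane's key polynomials \cite{M}.

\begin{Proposition}\label{fold}
There is a realizable monoid which contains the values of all the blocks of the sequence, and is contained in $\bigcup_i\nu(B_i)$.
\end{Proposition}

\begin{proof}
Let $A[\zeta]$ be the $A$-algebra generated by the $\zeta$'s of all levels. Since $A\subset\mathcal O$, we have $\nu(A[\zeta])\subset\bigcup\nu(B_i)$. Consider one block, and $\jj\in\mathcal T$. By (\ref{link}), $U_\jj g_0=\sum_{k\ge1}a_kg_k$ with $a_k\in A$. The element
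$$
U_\jj\zeta_0-\sum_{k\ge1}a_k\zeta_k=U_\jj\xi_0-\sum_{k\ge2}a_k\xi_k
$$
has value $\lambda+\delta(\jj)$, since this number is less than $2\lambda$. It remains to show that $\nu(A[\zeta])$ is realizable.

In the polynomial ring $A[Z]=A[Z_0,\ldots,Z_d]$ define
$$
Z_k^{(1)}=Z_k,\qquad Z_k^{(i+1)}=(Z_k^{(i)})^q-(\zeta_k^{(i)})^q.
$$
The polynomial $Z_k^{(i+1)}$ is monic of degree $q^i$ in $Z_k$. So the reduced monomials in the $Z_k^{(i)}$ form an $A$-basis of $A[Z]$. Replacing $Z_k^{(i)}$ by $\zeta_k^{(i)}$ in these monomials defines a $K$-linear bijection $f\mapsto f^*$ from $K[Z]$ to $\bigcup K_i$, which takes $A[Z]$ onto $A[\zeta]$. It suffices to show that $f\mapsto\nu(f^*)$ is a valuation.

Call $z\in\Omega^{d+1}$ an \emph{$i$-point} if $\nu(Z_k^{(i+1)}(z))\ge\lambda_{i+1}/3$ for all $k$. We claim that if $f\ne0$ has degree less than $q^i$ in each variable, then
\begin{equation}\label{approx}
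\nu(f(z)-f^*)>\nu(f^*)\quad\mbox{for every $i$-point }z.
\end{equation}
This is clear for $i=0$. Suppose that $i\ge1$. Then $Z_k^{(i)}(z)-\zeta_k^{(i)}$ has value at least $\lambda_{i+1}/(3q)$. Since $\nu(\zeta_k^{(i)})\ge\lambda_i/3$, it follows that $z$ is an $(i-1)$-point. Write $f=\sum f_\alpha\cdot(Z^{(i)})^\alpha$ with reduced monomials, where the $f_\alpha$ have degree less than $q^{i-1}$ in each variable. Expanding the $(\zeta^{(i)})^\alpha$ in the reduced monomials $\mu$ of level $i$ gives
$$
\sum_\alpha f_\alpha\cdot(\zeta^{(i)})^\alpha=\sum_\mu f_\mu\,\mu,
$$
where the $f_\mu$ are $G$-linear combinations of the $f_\alpha$. By linearity $f^*=\sum f_\mu^*\mu$. By induction and (\ref{orth}), the difference $\sum f_\mu(z)\mu-f^*$ has value greater than $\nu(f^*)$. By induction and (\ref{coord}), $\nu(f_\alpha(z))=\nu(f_\alpha^*)\ge\nu(f^*)-C\lambda_i$. Hence
$$
\nu\Big(f(z)-\sum_\alpha f_\alpha(z)(\zeta^{(i)})^\alpha\Big)\ge\nu(f^*)-C\lambda_i+\frac{\lambda_{i+1}}{3q}>\nu(f^*).
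$$
This proves (\ref{approx}).

As $\Omega$ is perfect, for each $i$ there is a point $z$ at which all the $Z_k^{(i+1)}$ vanish. Given nonzero $f,g\in K[Z]$, take $i$ large and apply (\ref{approx}) at this point to $f$, $g$ and $fg$. We obtain $\nu((fg)^*)=\nu(f^*)+\nu(g^*)$, as required.
\end{proof}

The next proposition locates the values which might fall outside $S$.

\begin{Proposition}\label{upper}
Suppose that $\nu(B_{i-1})\subset S$, and let $\lambda$, $J$ and $g_0$ belong to the $i$th block. Then every element of $\nu(B_i)\setminus S$ has the form $a\lambda+\nu(F)$, where $1\le a<q$ and
$$
0\ne F\in(J^aG:g_0^a)\,B_{i-1}.
$$
\end{Proposition}

\begin{proof}
Suppose that $0\ne f\in B_i$ and $\nu(f)\notin S$. Expand $f$ in reduced monomials of level $i$ in the two ways
$$
f=\sum_\alpha f_\alpha\zeta^\alpha=\sum_\mu F_\mu\mu,\qquad f_\alpha,F_\mu\in B_{i-1}.
$$
Choose $\mu$ with $\nu(f)=\nu(F_\mu)+\nu(\mu)$, and put $F=F_\mu$. Then $\nu(F)\in S$, so $\mu\ne1$. If $\mu$ involved some $\xi_k$ with $k\ge1$, then (\ref{blockineq}) would give $e(\nu(f))\ge\lambda/3-C\epsilon\lambda\ge0$. So $\mu=\xi_0^a$ with $1\le a<q$. If $\nu(F)\ge\lambda/6$, then (\ref{crude}) would give $e(\nu(f))\ge\lambda/12-C\epsilon\lambda\ge0$. So $\nu(F)<\lambda/6$.

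Let $\nn$ be the ideal of elements of $G$ of value at least $\lambda/2$. For $1\le b\le a$, the coefficient of $\xi_0^{a-b}\xi_1^b$ in $f$ has value at least $\nu(\xi_0)-\nu(\xi_1)\ge2\lambda/3-1$, by (\ref{orth}). By (\ref{coord}) this coefficient lies in $\nn B_{i-1}$.

Let $\Phi(Z)=\sum_{|\alpha|=a}f_\alpha Z^\alpha$. Each $\zeta^\alpha$ is a form of degree $|\alpha|$ in the $\xi_k$, and each $\xi_k^q$ lies in $\nn$. So modulo $\nn B_{i-1}$, only $\Phi(\zeta)$ contributes to the coefficients of the monomials of degree $a$ in the $\xi_k$. Therefore, with indeterminates $x,y$ in place of $\xi_0,\xi_1$,
$$
\Phi(x+g_0y,\ g_1y,\ldots,g_dy)\equiv Fx^a\pmod{\nn B_{i-1}[x,y]}.
$$
Substituting $x=-g_0$ and $y=1$, we find that $g_0^aF\in(J^aG+\nn)B_{i-1}$.

Now $B_{i-1}$ is free over $G$. So each coordinate $F'$ of $F$, in the basis of reduced monomials in the $\zeta$'s, satisfies $g_0^aF'\in J^aG+\nn$. The homogeneous components of $F'$ of degree less than $\lambda/2-a\Delta$ thus lie in $J^aG:g_0^a$. Deleting the other components does not change $\nu(F)$, since $\lambda/2-a\Delta>\lambda/6$.
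\end{proof}

\section{Coarsely Arf semigroups}\label{arf}
In this section $S$ is doubling and coarsely Arf. We may assume that $\kappa\ge2$. Taking $c=\lfloor\min(a,b)/\kappa\rfloor$ in the definition gives
\begin{equation}\label{margin}
e(a+b)\ge\min(a,b)/\kappa-1\quad\mbox{for }a,b\in S.
\end{equation}

\begin{Lemma}
The semigroup $S$ is sublinear.
\end{Lemma}

\begin{proof}
For $c\in S$ we have $2\lceil\kappa c\rceil-c\in S$. Hence $w(\gamma)\le(2\kappa+2)\|\gamma\|$ for all $\gamma$. Let $\pi=p-1/\kappa\ge3/2$. By (\ref{margin}) with $a=b=w(\gamma)$, we have $w(p\gamma)\le\pi w(\gamma)+1$, so that $w(p\gamma)+2\le\pi(w(\gamma)+2)$. Thus $w(p^m\gamma)\le\pi^m(2\kappa+4)\|\gamma\|$ for $\gamma\ne0$, and $\pi<p$.
\end{proof}

We now choose $d$ such that $r\le2^{(d-1)/2}$ and $d\ge2$, where $r$ is as in Lemma \ref{cover}. The division of the scales into residue classes in the next proof is borrowed from Assouad's embedding theorem \cite{As}.

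\begin{Lemma}\label{chains}
For each $m\in\NN$ there are chains with $\Delta\le C2^m$, and an element $\gamma_0\in\Sigma$ with $\gamma_0\le\Delta$, such that
\begin{enumerate}
\item every $\gamma$ with $\|\gamma\|\le2^m$ equals $\delta(\jj)-\gamma_0$ for some $\jj\ne0$;
\item $\delta(0,\ldots,M_k,\ldots,0)-\gamma_0\in S$ for all $k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $1\le k<d$, let $I_k$ be the set of integers $i\in[0,m]$ congruent to $k$ modulo $d-1$. List the families $(v_{i,j_i})_{i\in I_k}$ in the lexicographic order of the indices $j_i$, the largest $i$ being the most significant. Let $z_{k0},z_{k1},\ldots$ be their sums. Suppose that $i$ is the largest place at which the families numbered $j-1$ and $j$ differ. Then $\|z_{kj}-z_{k,j-1}\|\le2^{i+3}$. Fix an integer $C_3>8(1+C_0C_1)$, and put
$$
\delta_{kj}=z_{kj}-z_{k,j-1}+2^iC_3.
$$
By (\ref{wnorm}) this is a nonzero element of $\Sigma$. A given $i$ occurs at most $r^{1+(m-i)/(d-1)}\le r2^{(m-i)/2}$ times. So the sum of all these $\delta_{kj}$, and the sum $n$ of all the corresponding integers $2^iC_3$, are at most
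$$
C\sum_{i=0}^m2^{(m+i)/2}\le C2^m.
$$

Let the last chain consist of $n+1$ copies of $1$, and put $\gamma_0=n+1-\sum_{k<d}z_{k0}$. If $\|\gamma\|\le2^m$, then $\gamma=\sum_{k<d}z_{kj_k}$ for some $j_k$, by Lemma \ref{cover}. Then
$$
\delta(j_1,\ldots,j_{d-1},0)=\gamma-\sum_{k<d}z_{k0}+n'
$$
for an integer $n'\in[0,n]$. Taking $j_d=n+1-n'$ proves (1). The case $\gamma=0$ shows that $\gamma_0\in\Sigma$ and $\gamma_0\le\Delta$. Finally, append the integer $\lceil(1+C_1)\gamma_0\rceil$ to each chain. This gives (2), since $e(-\gamma_0)\ge-(1+C_1)\gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}]
Clearly (3) implies (1), and (1) implies (2) by Proposition \ref{nec}. Assume (2). We must show that $S$ is realizable.

Take $i_0$ large in terms of $\epsilon$. For $i\ge i_0$ and $x\in S\cap[2^i,2^{i+1}]$, apply Lemma \ref{chains} with $m=i-i_0$. Put $\lambda=x-\gamma_0$, and let $\mathcal T$ be the set of all $\jj\ne0$ with $\lambda+\delta(\jj)\in S$. This is a block with $2^{i-1}\le\lambda\le2^{i+1}$. Its values include all $s\in S$ with $\|s-x\|\le2^{i-i_0}$. By Lemma \ref{cover}, the set $S\cap[2^i,2^{i+1}]$ is covered by the values of a number of such blocks which does not depend on $i$. Separating the $i$ according to their residues modulo a large integer, we distribute all these blocks among finitely many infinite lacunary sequences. Their values include all but finitely many elements of $S$.

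By Proposition \ref{fold} and Lemma \ref{sum}, it suffices to show that $\nu(B_i)\subset S$ for each of these sequences and all $i$. We have $\nu(B_0)=S'$. Suppose that $\nu(B_{i-1})\subset S$, and consider a number $a\lambda_i+\nu(F)$ as in Proposition \ref{upper}. We show that it lies in $S$.

Suppose that $a\ge2$. Apply (\ref{margin}) to two copies of a value of the $i$th block. With (\ref{blockineq}), this gives $e(a\lambda_i)\ge\lambda_i/\kappa-C\epsilon\lambda_i\ge0$. So $a\lambda_i$ and $\nu(F)$ both lie in $S$.

Suppose that $a=1$. By (\ref{colon}) and (\ref{shape}),
$$
\lambda_i+\nu(F)=s+b+\sum_{h<i}a_h\lambda_h,
$$
where $s$ is a value of the $i$th block, $b\in S'$ and $0\le a_h<q$. If all the $a_h$ vanish, we are done. Otherwise let $h$ be the largest index with $a_h\ne0$, and let $s'$ be a value of the $h$th block. By (\ref{blockineq}) and (\ref{margin}),
$$
e(\lambda_i+\nu(F))\ge e(s+s')-C\epsilon\lambda_h\ge\lambda_h/\kappa-C\epsilon\lambda_h\ge0.
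$$
Thus $\nu(B_i)\subset S$.
\end{proof}

\section{Semigroups of slow growth}\label{slow}
In this section we assume that $\psi(n\psi(n))\le c\,\psi(n)$ for $n\ge1$. Since $\psi$ is nondecreasing, induction gives
\begin{equation}\label{iterate}
\psi(n\psi(n)^j)\le c^j\psi(n)\quad\mbox{for }j\in\NN.
\end{equation}
If $\psi$ is bounded, then $\Gamma/\ZZ$ is finite and $w$ is bounded. In that case $S$ is doubling and coarsely Arf, and Theorem \ref{ThA} applies. We therefore assume that $\psi$ is unbounded. Then $S$ is doubling, by (\ref{iterate}) and (\ref{phipsi}).

Let $H(n)$ be the subgroup of $\Gamma/\ZZ$ generated by the image of $S\cap[0,n]$.

\begin{Lemma}\label{groups}
For large $n$ we have $\#H(n)\le c^2\psi(n)$. For all $n\ge1$ we have $w\le Cn$ on $H(n)$. In particular, $S$ is sublinear.
\end{Lemma}

\begin{proof}
Let $W$ be the image of $S\cap[0,n]$. It contains $0$ and has $\psi(n)$ elements. Write $jW$ for its $j$-fold sum. By (\ref{iterate}), $\#(jW)\le c^2\psi(n)$ for $j\le\psi(n)^2$. If $\psi(n)>c^2$, the increasing sequence $jW$ must become stationary in this range. Its limit is a finite submonoid, and hence equals $H(n)$.

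Kneser's theorem (see \cite{TV}) states that $\#(X+W)\ge\#(X+Z)+\#(W+Z)-\#Z$, where $Z$ is the stabilizer of $X+W$. If $X=jW$ and $X+W\ne H(n)$, then $W$ meets at least two cosets of $Z$, and so $\#(X+W)\ge\#X+\psi(n)/2$. Hence $H(n)=\lceil2c^2\rceil W$. This gives $w\le Cn$ on $H(n)$ for large $n$, and so for all $n\ge1$. Finally, all multiples of the class of $\gamma$ lie in $H(\|\gamma\|)$, which gives sublinearity.
\end{proof}

We take $d=2$. Our blocks will have $M_1=M_2=M$ and $\mathcal T=\{(j,M-j)\mid0\le j\le M\}$. Writing $X_j=X_{1j}$ and $Y_j=X_{2,M+1-j}$, we have
$$
J=(X_1\cdots X_jY_{j+1}\cdots Y_M\mid0\le j\le M).
$$
This is the cover ideal of a bipartite graph, and the facts about its powers which we need are standard (see \cite{HH}). We include their proof.

\begin{Lemma}\label{powers}
For $1\le a<q$, Lemma \ref{special} applies to $J^a$, and $J^aG:g_0^a=J^aG$.
\end{Lemma}

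\begin{proof}
The minimal generators of $J^a$ are the monomials $V_m=\prod X_j^{m_j}Y_j^{a-m_j}$ with $a\ge m_1\ge\cdots\ge m_M\ge0$. Put $m_{M+1}=0$, and list the generators in order of increasing $\sum m_j$. The ideal quotient by $V_m$ of the ideal of the preceding generators is $(Y_j\mid m_j>m_{j+1})$. It is generated by at most $a$ variables. So $P/J^a$ has projective dimension at most $a+1<N$.

Further, $J^a=\bigcap_{i\le j}(X_i,Y_j)^a$. One inclusion is clear. If $\prod X_j^{x_j}Y_j^{y_j}$ lies in the intersection, then it is divisible by $V_m$ with $m_j=\min(a,x_1,\ldots,x_j)$. Thus $J^a$ and $J$ have the same associated primes, and Lemma \ref{special} (2) applies to $g_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
Choose $n_1$ large in terms of $\epsilon$, and put $n_{h+1}=n_h\psi(n_h)^3$. The semigroup $S$ is generated by $1$ and the numbers $w(\gamma)$. Divide those $w(\gamma)$ which lie in $(n_{h+1},n_{h+2}]$ into classes modulo $H(n_h)$. By Lemma \ref{groups} and (\ref{iterate}), there are at most $c^8$ classes.

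Let $s_0<\cdots<s_M$ be one class, and write $n=n_h$. If it has only one element, adjoin $s_1=s_0+1$. By Lemma \ref{groups} and the subadditivity of $w$,
$$
M\le c^2\psi(n)\quad\mbox{and}\quad s_M-s_0\le Cn.
$$
Set
$$
\delta=\lceil n\psi(n)\rceil,\qquad\delta_{1j}=\delta+s_j-s_{j-1},\qquad\delta_{2j}=\delta,\qquad\lambda=s_0-M\delta.
$$
We have $w(\delta_{1j})\le Cn$, $\Delta\le Cn\psi(n)^2$ and $s_0>n\psi(n)^3$. Since $\psi(n)$ is large, this defines a block with values $s_0,\ldots,s_M$ and height at most $n_{h+2}$, and $n\le\epsilon\delta$.

Distribute these blocks among finitely many sequences, in each of which the index $h$ increases by at least two at every step. If $\lambda'$ is the height of the block preceding the one above, then
\begin{equation}\label{gap}
\lambda'\le n\le\epsilon\delta\le\epsilon\lambda.
\end{equation}
So the sequences are lacunary. All but finitely many of the $w(\gamma)$ are values of blocks in the infinite sequences. By Proposition \ref{fold} and Lemma \ref{sum}, it again suffices to prove that $\nu(B_i)\subset S$ for each infinite sequence.

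Suppose that $\nu(B_{i-1})\subset S$, and use the notation above for the $i$th block. By Proposition \ref{upper} and Lemma \ref{powers}, we must show that $a\lambda+\nu(F)\in S$ for $1\le a<q$ and
$$
0\ne F=\sum_mV_mF_m,\qquad F_m\in B_{i-1}.
$$
Each $a\lambda+\deg V_m$ is a sum of $a$ of the $s_j$. So $\deg V_m-aM\delta$ is nonnegative, and its class lies in $H(n)$. Let $v=\min_m\nu(V_mF_m)$. If $\nu(F)=v$, we are done by induction.

Suppose that $\nu(F)>v$. Expand $F_m=\sum_\mu F_{m\mu}\mu$ in reduced monomials in the $\xi$'s, with $F_{m\mu}\in G$. Choose $m$ and $\mu$ with $\nu(V_mF_{m\mu}\mu)=v$. By (\ref{orth}), the component of degree $v-\nu(\mu)$ of $\sum_{m'}V_{m'}F_{m'\mu}$ vanishes. This is a relation among the generators of $J^a$, and one of its coefficients is the lowest form of $F_{m\mu}$. All the general forms of the block have degree at least $\delta$. So Lemma \ref{special} (1) gives $\nu(F_{m\mu})\ge\delta$. Hence
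$$
\gamma=\nu(F)-aM\delta\ge\delta.
$$
By (\ref{shape}), $\gamma=(\deg V_{m'}-aM\delta)+b+\nu(\mu')$ for some $m'$, some $b\in S'$ and some reduced monomial $\mu'\in K_{i-1}$. The three terms are nonnegative. By Lemma \ref{groups} and (\ref{gap}),
$$
w(\gamma)\le Cn+b/2+C\lambda_{i-1}\le C\epsilon\delta+\gamma/2\le\gamma.
$$
Thus $\gamma\in S$, and $a\lambda+\nu(F)=as_0+\gamma\in S$. This proves the first assertion.

For the growth rates in the second assertion, (\ref{phipsi}) gives $\psi(n)\asymp(\log n)^a$ or $\psi(n)\asymp\exp(a\sqrt{\log n})$. In both cases $\sqrt{\log(n\psi(n))}-\sqrt{\log n}$ is bounded, and the hypothesis follows.
\end{proof}

\section{Examples}\label{examples}

\begin{Example}
Write ${\rm den}(\gamma)$ for the denominator of a rational number, and let
$$
S_0=\{0\}\cup\{\gamma\in\ZZ[1/2]\mid\gamma\ge{\rm den}(\gamma)\}.
$$
This is an Arf semigroup with $\phi(n)\asymp n^2$. By Theorem \ref{ThA} it is the semigroup of a valuation on a regular local ring. By Corollary \ref{rational} it is not the semigroup of a rational valuation on any noetherian local domain. In contrast, residue field extension produces no new semigroups on complete regular local rings of dimension two (\cite{CV}, Theorem 1.1), apart from $\NN$.

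For $i\ge1$, the interval $(2^i,2^i+1)$ contains $2^{i-1}$ numbers with denominator $2^i$. Remove from $S_0$ an arbitrary set of these, for each $i$. What remains is a doubling semigroup, which is coarsely Arf with $\kappa=2$. So it is again a value semigroup.
\end{Example}

\begin{Example}
Let $H$ be a subgroup of $\RR/\ZZ$ with an invariant metric $|x-y|$, such that $|x|\ge1$ for $x\ne0$. Suppose that the balls are finite, and that doubling the radius multiplies their cardinality by a bounded factor. For $0<\alpha<1$ set
$$
S=\{\gamma\in\RR\mid\overline\gamma\in H\mbox{ and }\gamma\ge|\overline\gamma|^\alpha\}.
$$
This is a doubling semigroup. It is coarsely Arf with $\kappa=2/(2-2^\alpha)$, because
$$
(a^{1/\alpha}+b^{1/\alpha})^\alpha\le a+(2^\alpha-1)b\quad\mbox{for }0\le b\le a.
$$
So $S$ is a value semigroup, whatever the metric. For instance, $H$ can be a free abelian group of any finite rank, with any suitably scaled norm.
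\end{Example}

\begin{Remark}
Propositions \ref{fold} and \ref{upper} hold for all doubling sublinear semigroups. The further hypotheses of Theorems \ref{ThA} and \ref{ThB} are needed to control the values which appear near sums of several generators. We do not know whether these values can always be avoided, or whether they reflect a further constraint on value semigroups.
\end{Remark}

\end{document}
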